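\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ek}{e_{\alpha,k}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Equilibrium of the linear FSDE by random delays]{A short proof of convergence to equilibrium for the linear fractional stochastic differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Liu and Lu proved that the solution of the linear Caputo equation driven by fractional Brownian noise approaches a stationary Gaussian process, and that the limit obeys the Gibbs measure under the fluctuation-dissipation relation. We give a short proof for their whole range of parameters and arbitrary initial data. The response of the system is the density of a random delay, so the covariance of the solution is the covariance of the noise averaged over two independent delays. The limit then exists by monotone convergence, and one application of Fubini's theorem gives both its finiteness and its spectrum. The Mittag-Leffler covariance and the Gibbs measure follow by adding the probabilities of two disjoint events.
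\end{abstract}

\maketitle

\section{Introduction}

In dimensionless units, a particle of negligible mass that moves through a heat bath in a potential $V$ is classically described by
\[
dx=-V'(x)\,dt+\sqrt2\,dW.
\]
The factor $\sqrt2$ matches the noise to the friction, and it makes the Gibbs measure, proportional to $e^{-V(x)}dx$, the equilibrium. If the bath has memory, the friction becomes a convolution of the velocity with a kernel $\gamma$. The fluctuation-dissipation relation \cite{kubo66} then asks the random force to have covariance $\gamma(|t-s|)$. Power-law kernels are of particular interest because they account for subdiffusion within proteins \cite{kou08}.

For such kernels, Li, Liu and Lu \cite{lll17} formulated the fractional stochastic differential equation (FSDE)
\[
D_c^{\alpha}x=-V'(x)+C_H\dot B_H,
\]
with a Caputo derivative $D_c^\alpha$ and a fractional Brownian motion $B_H$. The fluctuation-dissipation relation holds when $\alpha=\alpha^*:=2-2H$. Their main result \cite[Theorem 2]{lll17} concerns $V(x)=\frac12kx^2$. For every $\alpha\in(1-H,1)$, the solution tends to a stationary Gaussian process with an explicit spectrum. For $\alpha=\alpha^*$, the covariance of this process is a Mittag-Leffler function and its marginal law is the Gibbs measure.

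The proof in \cite{lll17} solves the equation by a pathwise Laplace transform and mollifies the noise to write the solution as a stochastic integral. It bounds the covariance using the asymptotics of the derivative of the Mittag-Leffler function and an $L^{1/H}$ embedding inequality. Finally it computes two Fourier transforms in the sense of distributions and compares them.

The case $\alpha=\alpha^*$ has been treated by other authors as well. Kou \cite[Theorem 3.2]{kou08} had obtained the Mittag-Leffler covariance by spectral analysis of the equation started at time $-\infty$. Formulas for two-time covariances in terms of relaxation functions, derived with Laplace transforms, are familiar in physics \cite{fox77,dv09,ksm13,drb20}. Didier and Nguyen \cite{dn21} prove equipartition for stationary solutions of the equation with inertia. For nonlinear forces, which we do not consider, see \cite{ll19} and the Markovian lifts in \cite{hamaguchi26}.

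In this work we reprove the theorem of Li, Liu and Lu by reading the response function as a probability density. If $T,T'$ are independent with this density and $K$ is the covariance of the noise, the limiting covariance is
\[
h(\tau)=k^{-2}\,\E K(\tau+T-T').
\]
Its spectrum is read off from the characteristic function of $T-T'$. When $\alpha=\alpha^*$ and $\tau\ge0$, the two halves of the even function $K$ contribute one probability each:
\begin{equation}\label{eq:idea}
k\,h(\tau)=\PP(T'>\tau+T)+\PP(\tau<T'<\tau+T)=\PP(T'>\tau).
\end{equation}
At $\tau=0$ this is the Gibbs variance $1/k$. The proof needs no Mittag-Leffler asymptotics, no embedding inequality and no regularization. For $\alpha=\alpha^*$, the convergence and the covariance are obtained without Fourier analysis.

Several ingredients are borrowed. Solving the equation explicitly and reducing the problem to Gaussian covariances is the plan of \cite{lll17}. The law of $T$ is Pillai's Mittag-Leffler distribution \cite{pillai90}, and its construction from a stable variable is standard. Writing a power as a mixture of exponentials is classical, and is used in \cite[Section 5.2]{lll17} for another purpose. Identity \eqref{eq:idea} is a probabilistic counterpart of the covariance formulas cited above. What we add is the argument with two independent delays, which we have not seen elsewhere.

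Section \ref{sec:model} specifies the model. The theorem is stated and proved in Section \ref{sec:limit}, and Section \ref{sec:rate} recovers the algebraic rates that accompany it in \cite{lll17}. The appendix checks that the noise term is continuous, so that no result of \cite{lll17} is assumed.

\section{The FSDE model}\label{sec:model}

Throughout, as in \cite{lll17},
\[
H\in(\tfrac12,1),\qquad \alpha\in(1-H,1),\qquad k>0,\qquad
C_H=\bigl(H(2H-1)\Gamma(1-\alpha)\bigr)^{-1/2}.
\]
For $a>0$ let $g_a(t)=t^{a-1}/\Gamma(a)$ if $t>0$ and $g_a(t)=0$ otherwise. Its Laplace transform is $s^{-a}$. We write $f_1*f_2(t)=\int_0^tf_1(t-u)f_2(u)\,du$, and $\delta$ is the unit for this product.

Let $B_H$ be a fractional Brownian motion, that is, a continuous centered Gaussian process with $B_H(0)=0$ and $\E|B_H(t)-B_H(s)|^2=|t-s|^{2H}$. The noise $C_H\dot B_H$ has covariance
\[
K(t)=\frac{|t|^{2H-2}}{\Gamma(1-\alpha)}
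\]
in the following standard sense \cite{pt00}. For deterministic $f$ on $(0,\infty)$ such that $\iint|f(u)f(v)|K(u-v)\,du\,dv<\infty$, the Wiener integral $I(f)=C_H\int f\,dB_H$ belongs to the closed linear span of $B_H$ in $L^2(\Omega)$, and
\begin{equation}\label{eq:isometry}
\E\bigl(I(f_1)I(f_2)\bigr)=\int_0^\infty\!\!\int_0^\infty f_1(u)f_2(v)K(u-v)\,du\,dv.
\end{equation}
The next fact serves to give the equation a pathwise meaning. Its proof is in the appendix.

\begin{proposition}\label{pro:G}
The process $G(t)=I(g_\alpha(t-\cdot))$ is well defined, has locally bounded variance, and has a continuous version adapted to $B_H$.
\end{proposition}

\begin{definition}
Let $x_0$ be any real random variable, possibly dependent on $B_H$. A strong solution of the FSDE with $V(x)=\frac12kx^2$ is a continuous process $x$, adapted to the filtration generated by $x_0$ and $B_H$, such that almost surely
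\begin{equation}\label{eq:fsde}
x(t)+k\,g_\alpha*x(t)=x_0+G(t)\qquad\text{for all }t\ge0.
\end{equation}
\end{definition}

\section{Asymptotic analysis}

\subsection{Convergence to equilibrium}\label{sec:limit}

Let
\[
\ek(t)=E_\alpha(-kt^\alpha)=\sum_{n=0}^\infty\frac{(-kt^\alpha)^n}{\Gamma(n\alpha+1)},\qquad t\ge0,
\]
and let $\mathcal F$ be the Fourier transform with kernel $e^{-i\omega\tau}$, extended to tempered distributions.

\begin{theorem}[Li, Liu and Lu]\label{thm:main}
Equation \eqref{eq:fsde} has a unique strong solution $x$. As $t\to\infty$, the finite-dimensional distributions of $x(t+\cdot)$ converge to those of a centered stationary Gaussian process $x_\infty$. The covariance $h(\tau)=\E(x_\infty(t)x_\infty(t+\tau))$ is bounded and continuous, and
\begin{equation}\label{eq:spectrum}
\mathcal Fh(\omega)=\Phi(\omega):=\frac{2\Gamma(2H-1)\sin(H\pi)}{\Gamma(1-\alpha)}\,
\frac{|\omega|^{1-2H}}{|(i\omega)^\alpha+k|^2}.
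\end{equation}
If $\alpha=\alpha^*$, then
\begin{equation}\label{eq:ml}
h(\tau)=\frac1k\,\ek(|\tau|),
\end{equation}
and the law of $x_\infty(t)$ is the Gibbs measure $\mu(dx)\propto\exp(-\frac12kx^2)\,dx$.
\end{theorem}

\begin{remark}
The arXiv version of \cite{lll17} prints $\Gamma(2H+1)$ where \eqref{eq:spectrum} has $\Gamma(2H-1)$. This is a misprint, since it would multiply \eqref{eq:ml} by $2H(2H-1)$. The computation for $\alpha=\alpha^*$ in that paper uses the constant given here.
\end{remark}

We prepare the proof with two lemmas. The first constructs the delay, and the second expresses the covariance of the solution through it.

For $0<\alpha<1$ there is a random variable $S>0$ with $\E e^{-sS}=e^{-s^\alpha}$ for $s\ge0$. This is the one-sided stable law \cite[Section XIII.6]{feller71}. On an auxiliary probability space, take such an $S$ and an independent exponential variable $Z$ of mean one, and set
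\[
T=(Z/k)^{1/\alpha}S.
\]
Since $Z$ has a density, $T$ has a density $r$ on $(0,\infty)$. Let $T'$ be an independent copy of $T$.

\begin{lemma}\label{lmm:delay}
We have $\E e^{-sT}=k/(s^\alpha+k)$ for $\operatorname{Re}s\ge0$, and $\PP(T>t)=\ek(t)$ for $t\ge0$. Moreover, almost everywhere on $(0,\infty)$,
\begin{align}
r+k\,g_\alpha*r&=k\,g_\alpha,\label{eq:resolvent}\\
g_{1-\alpha}*r&=k\,\ek.\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
For $s>0$, conditioning on $Z$ gives $\E e^{-sT}=\E e^{-s^\alpha Z/k}=k/(s^\alpha+k)$. This extends to $\operatorname{Re}s\ge0$ by analyticity and continuity.

The other claims follow from uniqueness of the Laplace transform. The continuous functions $\PP(T>t)$ and $\ek(t)$ have the transforms
\[
\frac1s\Bigl(1-\frac{k}{s^\alpha+k}\Bigr)\qquad\text{and}\qquad\sum_{n\ge0}(-k)^ns^{-n\alpha-1}\quad(s^\alpha>k),
\]
and both equal $s^{\alpha-1}/(s^\alpha+k)$. Both sides of \eqref{eq:resolvent} have transform $ks^{-\alpha}$, and both sides of \eqref{eq:tail} have transform $ks^{\alpha-1}/(s^\alpha+k)$.
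\end{proof}

\begin{lemma}\label{lmm:solution}
The unique strong solution of \eqref{eq:fsde} is $x=x_0\ek+X$, where $X=G-r*G$. The process $X$ is centered Gaussian, with
\begin{equation}\label{eq:cov}
\E\bigl(X(t_1)X(t_2)\bigr)=k^{-2}\,\E\bigl[K(t_2-t_1+T-T');\ T<t_1,\ T'<t_2\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:resolvent} says that $(\delta-r)*(\delta+kg_\alpha)=\delta$. Convolutions with these two factors are thus mutually inverse maps of $C[0,\infty)$, and \eqref{eq:fsde} is equivalent to
\[
x=(\delta-r)*(x_0+G)=x_0\ek+X.
\]
This process is adapted. Since $G$ is continuous, $X(t)$ is a pathwise limit of linear combinations of values of $G$, so $X$ is centered Gaussian.

By \eqref{eq:isometry},
\[
\E\bigl(G(t_1)G(t_2)\bigr)=\int_0^{t_1}\!\!\int_0^{t_2}g_\alpha(t_1-u)\,g_\alpha(t_2-v)\,K(v-u)\,dv\,du.
\]
The covariance of $X$ is obtained by convolving this with $\delta-r$ in each variable, which replaces each $g_\alpha$ by $g_\alpha-r*g_\alpha=r/k$. Fubini's theorem applies because $G$ has locally bounded variance and $0\le r*g_\alpha\le g_\alpha$. The resulting integral is \eqref{eq:cov}, with $T=t_1-u$ and $T'=t_2-v$.
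\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $K\ge0$, monotone convergence in \eqref{eq:cov} shows that, as $t\to\infty$,
\[
\E\bigl(X(t+a)X(t+b)\bigr)\uparrow h(b-a),\qquad\text{where}\quad h(\tau):=k^{-2}\,\E K(\tau+T-T').
\]
The function $h$ is even, and we show below that it is finite. The centered Gaussian vectors $(X(t+a_j))_{j\le n}$ therefore converge in law to the marginals of a stationary Gaussian process with covariance $h$. So do the vectors $(x(t+a_j))_{j\le n}$, because $x(t)-X(t)=x_0\PP(T>t)\to0$ almost surely. It remains to compute $h$.

\smallskip
\emph{The case $\alpha=\alpha^*$.} Put $\gamma=g_{1-\alpha}$. In this case $K(t)=\gamma(t)+\gamma(-t)$ for $t\ne0$. Identity \eqref{eq:tail} reads
\[
\E\gamma(u-T)=k\,\PP(0<u<T)\qquad\text{for almost every }u\in\R,
\]
and likewise for $T'$. We may substitute for $u$ any independent random variable that has a density. For $\tau\ge0$ this gives
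\begin{align*}
k^2h(\tau)&=\E\gamma\bigl((\tau+T)-T'\bigr)+\E\gamma\bigl((T'-\tau)-T\bigr)\\
&=k\,\PP(\tau+T<T')+k\,\PP(\tau<T'<\tau+T)=k\,\PP(\tau<T').
\end{align*}
This is \eqref{eq:ml}. In particular $h(0)=1/k$, and the centered normal law with this variance is $\mu$.

\smallskip
\emph{General $\alpha$.} Put $\beta=2-2H\in(0,1)$ and $c=1/(\Gamma(\beta)\Gamma(1-\alpha))$. We have
\[
K(t)=c\int_0^\infty\lambda^{\beta-1}e^{-\lambda|t|}\,d\lambda,\qquad
e^{-\lambda|t|}=\frac1{2\pi}\int_\R\frac{2\lambda}{\lambda^2+\omega^2}\,e^{i\omega t}\,d\omega.
\]
Set $t=\tau+T-T'$ and take expectations. They pass under the first integral by positivity and under the second by absolute convergence. Since $\E e^{i\omega(T-T')}=k^2/|(i\omega)^\alpha+k|^2$ by Lemma \ref{lmm:delay},
\begin{equation}\label{eq:double}
h(\tau)=\frac1{2\pi}\int_0^\infty\!\!\int_\R\frac{2c\lambda^\beta}{\lambda^2+\omega^2}\,
\frac{e^{i\omega\tau}}{|(i\omega)^\alpha+k|^2}\,d\omega\,d\lambda.
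\end{equation}
Euler's beta integral and reflection formula give, for $\omega\neq0$,
\[
\int_0^\infty\frac{2c\lambda^\beta}{\lambda^2+\omega^2}\,d\lambda
=\frac{c\,\pi\,|\omega|^{\beta-1}}{\cos(\beta\pi/2)}
=\frac{2\Gamma(2H-1)\sin(H\pi)}{\Gamma(1-\alpha)}\,|\omega|^{1-2H}.
\]
So the modulus of the integrand in \eqref{eq:double} integrates in $\lambda$ to $\Phi(\omega)$. As $|(i\omega)^\alpha+k|^2\ge|\omega|^{2\alpha}+k^2$, the function $\Phi$ is integrable: near zero because $H<1$, and near infinity because $\alpha>1-H$. Hence \eqref{eq:double} converges absolutely, and by Fubini's theorem
\[
h(\tau)=\frac1{2\pi}\int_\R\Phi(\omega)e^{i\omega\tau}\,d\omega.
\]
Thus $h$ is bounded and continuous, and \eqref{eq:spectrum} holds.
\end{proof}

\subsection{The rate of convergence}\label{sec:rate}

The proof above used no decay estimate. The algebraic rates found in \cite{lll17} for the two parts of the solution can nevertheless be derived from the same formulas. We write $A\asymp B$ if $A/B$ lies between two positive constants that depend only on $H,\alpha,k$.

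\begin{proposition}
For $t\ge1$,
\[
\ek(t)\asymp t^{-\alpha},\qquad h(0)-\var X(t)\asymp t^{2H-2-\alpha}.
\]
If $\alpha=\alpha^*$, then $\var X(t)=(1-\ek(t)^2)/k$ for all $t\ge0$.
\end{proposition}

The exact variance appears in \cite[Eq.~(31)]{ksm13}. The bounds \eqref{eq:simon} below are due to Simon \cite{simon14}, and we obtain them by the monotonicity argument of Vergara and Zacher \cite{vz15}.

\begin{proof}
Since $g_{1-\alpha}$ decreases on $(0,\infty)$, \eqref{eq:tail} gives $k\ek\ge g_{1-\alpha}\,(1-\ek)$. Convolving \eqref{eq:tail} with $g_\alpha$ and using that $\ek$ decreases, we get $1-\ek=k\,g_\alpha*\ek\ge k\,g_{1+\alpha}\,\ek$. Therefore
\begin{equation}\label{eq:simon}
\frac1{1+k\Gamma(1-\alpha)t^\alpha}\le\ek(t)\le\frac1{1+kt^\alpha/\Gamma(1+\alpha)}.
\end{equation}

Let $\beta=2-2H$ again. By \eqref{eq:cov} and the symmetry between $T$ and $T'$,
\[
h(0)-\var X(t)=\frac{2\,\E[J(T);\,T>t]}{k^2\Gamma(1-\alpha)},\qquad J(u)=\int_0^u(u-v)^{-\beta}r(v)\,dv.
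\]
The density $\exp(y-e^y)$ of $\log Z$ is at most $1$. Hence the density of $\log T$ is at most $\alpha$, which means that $r(v)\le\alpha/v$. Splitting the integral at $u/2$ now gives $J(u)\le Cu^{-\beta}$. Also $J(u)\ge u^{-\beta}\,\PP(T<1)$ for $u\ge1$, and $\PP(T<1)>0$ by \eqref{eq:simon}. Thus $h(0)-\var X(t)\asymp\E[T^{-\beta};\,T>t]$. For any $M>1$,
\[
(Mt)^{-\beta}\bigl(\ek(t)-\ek(Mt)\bigr)\le\E[T^{-\beta};\,T>t]\le t^{-\beta}\ek(t).
\]
If $M$ is a large enough constant, both bounds are of order $t^{-\beta-\alpha}$ by \eqref{eq:simon}.

Finally, if $\alpha=\alpha^*$, then \eqref{eq:cov} and \eqref{eq:tail} give
\begin{align*}
k\var X(t)&=\frac2k\,\E\bigl[g_{1-\alpha}(T-T');\,T<t\bigr]=2\,\PP(T<T',\ T<t)\\
&=\PP\bigl(\min(T,T')<t\bigr)=1-\ek(t)^2.\qedhere
\end{align*}
\end{proof}

\appendix

\section{Proof of Proposition \ref{pro:G}}

\begin{proof}
By symmetry and the identity $g_{2H-1}*g_\alpha=g_{\alpha+2H-1}$,
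\[
\int_0^t\!\!\int_0^tg_\alpha(u)g_\alpha(v)K(u-v)\,du\,dv
=\frac{2\Gamma(2H-1)}{\Gamma(1-\alpha)}\int_0^tg_\alpha(u)\,g_{\alpha+2H-1}(u)\,du=Ct^{2(\alpha+H-1)},
\]
where $C<\infty$ because $\alpha>1-H$. So $G(t)$ is defined, and this is its variance.

Extend $B_H$ by zero to negative times and put
\[
\widetilde G(t)=C_H\int_0^\infty\bigl(B_H(t)-B_H(t-u)\bigr)\,|g_\alpha'(u)|\,du.
\]
Fix $\theta\in(1-\alpha,H)$. By Kolmogorov's criterion, almost every path of $B_H$ is locally H\"older continuous of order $\theta$. For such a path and $t$ in a bounded interval, the integrand is dominated by a multiple of the integrable function $\min(u^\theta,1)\,u^{\alpha-2}$. Hence $\widetilde G$ is continuous, and it is adapted by its definition.

The integral also converges absolutely in $L^2(\Omega)$, where the increment has norm $\min(u,t)^H$. So $\widetilde G(t)$ belongs to the closed linear span of $B_H$, as does $G(t)$. Now
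\[
g_\alpha(t-v)=\int_0^\infty 1_{(t-u,\,t)}(v)\,|g_\alpha'(u)|\,du.
\]
By \eqref{eq:isometry} and Tonelli's theorem, $\widetilde G(t)$ and $G(t)$ therefore have the same covariance with every $B_H(s)$. It follows that $\widetilde G(t)=G(t)$ almost surely.
\end{proof}

\begin{thebibliography}{99}

\bibitem{kubo66}
R.~Kubo. The fluctuation-dissipation theorem. \emph{Rep. Prog. Phys.}, 29:255--284, 1966.

\bibitem{kou08}
S.~C. Kou. Stochastic modeling in nanoscale biophysics: subdiffusion within proteins. \emph{Ann. Appl. Stat.}, 2:501--535, 2008.

\bibitem{lll17}
L.~Li, J.-G. Liu, and J.~Lu. Fractional stochastic differential equations satisfying fluctuation-dissipation theorem. \emph{J. Stat. Phys.}, 169:316--339, 2017. Numbering refers to arXiv:1612.04274.

\bibitem{fox77}
R.~F. Fox. The generalized Langevin equation with Gaussian fluctuations. \emph{J. Math. Phys.}, 18:2331--2335, 1977.

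\bibitem{dv09}
M.~A. Desp\'osito and A.~D. Vi\~nales. Subdiffusive behavior in a trapping potential: mean square displacement and velocity autocorrelation function. arXiv:0902.2786, 2009.

\bibitem{ksm13}
J.~Kursawe, J.~Schulz, and R.~Metzler. Transient ageing in fractional Brownian and Langevin equation motion. arXiv:1307.6131, 2013.

\bibitem{drb20}
I.~Di Terlizzi, F.~Ritort, and M.~Baiesi. Explicit solution of the generalised Langevin equation. arXiv:2005.04012, 2020.

\bibitem{dn21}
G.~Didier and H.~D. Nguyen. The generalized Langevin equation in harmonic potentials: anomalous diffusion and equipartition of energy. arXiv:2103.05089, 2021.

\bibitem{ll19}
L.~Li and J.-G. Liu. A discretization of Caputo derivatives with application to time fractional SDEs and gradient flows. arXiv:1901.03159, 2019.

\bibitem{hamaguchi26}
Y.~Hamaguchi. Exponential ergodicity and finite-dimensional approximation for Markovian lifts of stochastic Volterra equations. arXiv:2603.03268, 2026.

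\bibitem{pillai90}
R.~N. Pillai. On Mittag-Leffler functions and related distributions. \emph{Ann. Inst. Statist. Math.}, 42:157--161, 1990.

\bibitem{pt00}
V.~Pipiras and M.~S. Taqqu. Integration questions related to fractional Brownian motion. \emph{Probab. Theory Related Fields}, 118:251--291, 2000.

\bibitem{feller71}
W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume II. Wiley, second edition, 1971.

\bibitem{simon14}
T.~Simon. Comparing Fr\'echet and positive stable laws. \emph{Electron. J. Probab.}, 19, no.~16, 2014.

\bibitem{vz15}
V.~Vergara and R.~Zacher. Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods. \emph{SIAM J. Math. Anal.}, 47:210--239, 2015.

\end{thebibliography}

\end{document}
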